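\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareMathAlphabet{\cyr}{U}{wncy}{m}{n}
\def\Sha{{\cyr X}}
\def\ov{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\def\H{{\rm H}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\G{{\bf G}}
\def\SL{{\rm SL}}
\def\Ga{\mathfrak g}
\def\lin{^{\rm lin}}
\def\ab{^{\rm ab}}
\def\etBr{{\textup{\'et},\Br}}

\title{The Brauer--Manin obstruction and homogeneous spaces\\ with disconnected stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

MSC Primary: 14G05, 14G12, 14M17

MSC Secondary: 11E72, 14F22, 14K15

\medskip

{\bf Abstract}

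Let $X$ be a homogeneous space of a connected algebraic group $G$ over a number field. Neither is $G$ assumed to be linear, nor is the geometric stabilizer $\ov H$ assumed to be connected. Suppose that $\pi_0(\ov H)$ is solvable and that the abelian part of $G$ has finite Tate--Shafarevich group. If $\ov H$ lies in the linear part of $G$, we prove that the Brauer--Manin obstruction accounts for all failures of the Hasse principle and of weak approximation at the finite places. For general $\ov H$ we prove the same for the \'etale Brauer--Manin obstruction. The \'etale covers are needed: over $\Q$ there is a homogeneous space whose stabilizer has two components, with no Brauer--Manin obstruction and no rational point.

\bigskip

{\bf R\'esum\'e}

Soit $X$ un espace homog\`ene d'un groupe alg\'ebrique connexe $G$ sur un corps de nombres, de stabilisateur g\'eom\'etrique $\ov H$. Supposons $\pi_0(\ov H)$ r\'esoluble et le groupe de Tate--Shafarevich de la partie ab\'elienne de $G$ fini. Lorsque $\ov H$ est contenu dans la partie lin\'eaire de $G$, l'obstruction de Brauer--Manin contr\^ole le principe de Hasse et l'approximation faible aux places finies. En g\'en\'eral, c'est l'obstruction de Brauer--Manin \'etale qui les contr\^ole, et un exemple sur $\Q$ montre que l'obstruction ordinaire ne suffit pas.

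\section{Introduction}

Let $k$ be a number field, $\Omega$ its set of places, and $G$ a connected algebraic group over $k$. Write $G\lin$ for the largest connected linear subgroup of $G$, and $G\ab=G/G\lin$. Let $X$ be a homogeneous space of $G$ with geometric stabilizer $\ov H$, and let $X^c$ be a smooth compactification of $X$.

Borovoi, Colliot-Th\'el\`ene and Skorobogatov proved that if $\ov H$ is connected and $\Sha(G\ab)$ is finite, then the rational points of $X$ are governed by $\Br X^c$ (\cite{BCS}, Thm.~A.1). This contains earlier theorems of Manin and Wang on abelian varieties \cite{Ma,W}, of Borovoi on linear groups \cite{B}, and of Harari on torsors \cite{H}. Their Theorem A.5 allows certain disconnected stabilizers. Among its hypotheses are the following two: $\ov H$ lies in $\ov G\lin$, and the common kernel of the characters of $\ov H$ is connected and has no characters. The second forces $\pi_0(\ov H)$ to be abelian.

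Which of these restrictions belong to the method, and which to the problem? We show that the second can be replaced by the solvability of $\pi_0(\ov H)$. The first cannot be dropped, and we identify the obstruction that is needed in its absence.

Call a point of $X(k_\Omega)=\prod_{v\in\Omega} X(k_v)$ \emph{approximable} if there are rational points arbitrarily close to it at any finite set of finite places, and in the same connected component of $X(k_v)$ at each real place. Assuming that $\Sha(G\ab)$ is finite, we prove:

\medskip

(i) If $\ov H\subset\ov G\lin$ and $\pi_0(\ov H)$ is solvable, a point of $X(k_\Omega)$ is approximable if and only if it is orthogonal to $\Br X^c$ (Theorem \ref{main}).

(ii) If $\pi_0(\ov H)$ is solvable, a point of $X(k_\Omega)$ is approximable if and only if it lies in the \'etale Brauer--Manin set of $X^c$ (Theorem \ref{main}). The twists of one explicit abelian cover suffice.

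(iii) For arbitrary $\ov H$, the assertions in (i) and (ii) reduce to the case of linear groups (Theorem \ref{fib} and Proposition \ref{cover}). If $X(k_\Omega)$ meets the \'etale Brauer--Manin set, then $X$ has a zero-cycle of degree $1$ (Corollary \ref{cycle}).

\medskip

The following two results are unconditional.

\medskip

(iv) There are an elliptic curve $E'$ over $\Q$ and a homogeneous space of $\SL_n\times E'$ with no Brauer--Manin obstruction and no rational point. Its stabilizer is an extension of $\Z/2$ by a torus. Over every number field there is such an example with finite metabelian stabilizer (Theorem \ref{example}).

(v) Over every $p$-adic field there is a homogeneous space of a connected linear group, with $\pi_0(\ov H)=\Z/2$, which has trivial elementary obstruction and no rational point. For odd $p$ it has no zero-cycle of degree $1$ (Proposition \ref{local}).

\medskip

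The torsor in \cite{BCS}, 3.6, escapes the locally constant Brauer classes but is detected by $\Br X^c$; the example in (iv) is not. The example in (v) differs from Florence's \cite{Fl}, where the elementary obstruction vanishes because there is a zero-cycle of degree $1$.

The proofs use the map $X\to X/G\lin$, whose base is a torsor of an abelian variety. That base may have only finitely many rational points, so one cannot choose a good fibre by Hilbert's irreducibility theorem. The main step is Proposition \ref{extend}: when $\ov H\subset \ov G\lin$, \emph{every} unramified Brauer class of \emph{every} rational fibre extends to $X^c$. This includes transcendental classes, which can obstruct the Hasse principle on the fibres \cite{Li}. The argument is related to Harari's treatment of torsors \cite{H} and to Cao's invariant Brauer classes \cite{Ca}. In (iv) we use, as Poonen did \cite{Po}, a fibration over a curve with few rational points. The \'etale obstruction goes back to Skorobogatov \cite{Sk}.

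The deep arithmetic input for the fibres is not ours. It is Demeio's solvable descent \cite{D2}, which extends work of Harpaz and Wittenberg \cite{HW1,HW2}. Demeio has also treated non-linear groups with disconnected stabilizers in \cite{D1}. That paper concerns strong approximation, and uses covers and Brauer classes of the open variety $X$, whereas we use only those of $X^c$.

Our results fall short of a complete solution in two respects. The finiteness of $\Sha(G\ab)$ remains a hypothesis, as in \cite{BCS}. And we do not produce rational points when $\pi_0(\ov H)$ is not solvable; statement (i) for all finite subgroups of $\SL_n$ would solve the inverse Galois problem.

\section{Brauer groups}

\subsection{Preliminaries}

Except in Subsections \ref{constr} and \ref{padic}, $k$ is a number field. Let $\Ga={\rm Gal}(\ov k/k)$. For a $k$-variety $V$, put $\ov V=V\times_k\ov k$, let $\Br_0V$ be the image of $\Br k$ in $\Br V$, and let $\Br_1V$ be the kernel of $\Br V\to\Br\ov V$.

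For $X$ smooth and geometrically integral, $X^c$ denotes a smooth projective compactification. The group $\Br X^c$ is a stable birational invariant, and is contravariant for morphisms of such varieties $X$. We write $X(k_\Omega)^{\Br}$ for the set of points of $X(k_\Omega)$ orthogonal to $\Br X^c$. We write $X(k_\Omega)^\etBr$ for the set of points which, for every torsor over $X^c$ under a finite $k$-group, lift to an adelic point of some twist that is orthogonal to the Brauer group of this twist.

We give $X(k_\Omega)$ the product of the $v$-adic topologies at the finite places and of the topologies generated by the connected components at the infinite places. The approximable points form the closure of $X(k)$. It is standard that this closure is contained in $X(k_\Omega)^\etBr\subset X(k_\Omega)^{\Br}$.

Let $\mu=\Q/\Z(1)$ be the sheaf of roots of unity, and put $M(V)=\H^2(\ov V,\mu)$. For an abelian group $D$, let $D_{\rm div}$ be its maximal divisible subgroup. Rational connectedness is always meant over $\ov k$.

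\begin{lem}\label{rc}
Let $V$ and $W$ be smooth, projective, rationally connected $k$-varieties.

{\rm (i)} Lifting a Brauer class to $\H^2(V,\mu)$ and restricting it to $\ov V$ defines a functorial isomorphism of finite groups
$$\Br V/\Br_0V\ \simeq\ M(V)^\Ga/(M(V)^\Ga)_{\rm div}.$$

{\rm (ii)} We have $M(V\times W)=M(V)\oplus M(W)$ and $\Br(V\times W)=p_1^*\Br V+p_2^*\Br W$.
\end{lem}

{\it Proof\/} The variety $\ov V$ is simply connected, $\Pic\ov V$ is free of finite rank, and $\Br\ov V$ is finite. So $\H^1(\ov V,\mu)=0$ and $\Br V/\Br_0V$ is finite. Since $\H^3(k,\mu)=\H^3(k,\G_m)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
$$\Br k\to\H^2(V,\mu)\to M(V)^\Ga\to0.$$
By the Kummer sequence, $\Br V$ is the quotient of $\H^2(V,\mu)$ by $\Pic V\otimes\Q/\Z$. Hence $\Br V/\Br_0V$ is the quotient of $M(V)^\Ga$ by a divisible subgroup. As the quotient is finite, this subgroup is $(M(V)^\Ga)_{\rm div}$. This proves (i).

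The first equality in (ii) is the K\"unneth formula for simply connected varieties. The second follows from the first and from (i). QED

\subsection{Families of rationally connected varieties}

Let $P$ be a smooth, geometrically integral $k$-variety, and let $f:V\to P$ be a smooth projective morphism with rationally connected fibres. For $t\in P(k)$ the group $\pi_1(\ov P,t)$ acts on $M(V_t)$. We call this action the monodromy.

\begin{lem}\label{mono}
{\rm (i)} For $\beta\in\Br V$ and $t\in P(k)$, the restriction of $\beta$ to $V_t$ is represented by an element of $M(V_t)^\Ga$ fixed by the monodromy.

{\rm (ii)} Assume that the monodromy is trivial. If a subgroup $B\subset\Br V$ maps onto $\Br V_t/\Br_0V_t$ for one $t\in P(k)$, then it does so for all $t\in P(k)$.
\end{lem}

{\it Proof\/} Lift $\beta$ to $\H^2(V,\mu)$, and let $s$ be the image of the lift in $\H^0(P,R^2f_*\mu)$. By smooth and proper base change, $R^2f_*\mu$ is a union of finite locally constant sheaves, and its stalk at $t$ is $M(V_t)$. The value of $s$ at $t$ represents the restriction of $\beta$. This gives (i).

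If the monodromy is trivial, $R^2f_*\mu$ is the pull-back of a $\Ga$-module. Then
$$\H^0(P,R^2f_*\mu)\to M(V_t)^\Ga$$
is an isomorphism for every $t\in P(k)$. By Lemma \ref{rc}, the groups $\Br V_t/\Br_0V_t$ are thereby identified with one another, compatibly with restriction from $\Br V$. QED

\subsection{Connected groups}

Let $G$ be a connected $k$-group with multiplication $m$. Call $\lambda\in\Br G$ \emph{additive} if $m^*\lambda=p_1^*\lambda+p_2^*\lambda$. Such a class vanishes at $1$, and inversion takes it to $-\lambda$.

\begin{prop}\label{group}
Let $L=G\lin$, and assume $\Pic\ov L=0$. Every $\lambda\in\Br L^c$ with $\lambda(1)=0$ is the restriction to $L$ of an additive class $\tilde\lambda\in\Br G$.
\end{prop}

{\it Proof\/} Let $T$ be the largest toric quotient of $L$, and put $A=G\ab$. The quotient of $G$ by the kernel of $L\to T$ is a semiabelian variety $S$, an extension of $A$ by $T$ (\cite{BCS}, 3.1).

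As $\ov L$ is rational, $\lambda$ lies in $\Br_1L$. The groups $\ov L$ and $\ov T$ have trivial Picard group and the same character group $\hat T$. So the classes vanishing at $1$ in $\Br_1L$, and those in $\Br_1T$, are both identified with $\H^2(k,\hat T)$ (\cite{Sa}, Lemme 6.9). The same holds over each $k_v$. We regard $\lambda$ as an element of $\H^2(k,\hat T)$.

Let $v$ be a real place. The group $\Br L^c_{k_v}/\Br k_v$ is the first cohomology group of a flasque lattice (\cite{CT}, Thm.~7.1). It is zero because the Galois group of $k_v$ is cyclic. So the image of $\lambda$ in $\H^2(k_v,\hat T)$ is zero.

Let $S^\vee=[\hat T\to A^\vee]$ be the dual $1$-motive of $S$, with $\hat T$ in degree $-1$. We have an exact sequence
$$\H^1(k,S^\vee)\to\H^2(k,\hat T)\to\H^2(k,A^\vee).$$
The group $\H^2(k,A^\vee)$ injects into the sum of the groups $\H^2(k_v,A^\vee)$ over the real places (\cite{Mi}, I, Thm.~6.26). Hence $\lambda$ lifts to some $\lambda'\in\H^1(k,S^\vee)$.

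There is a homomorphism $\iota_S:\H^1(k,S^\vee)\to\Br_1S$ with values in the classes vanishing at $1$ (\cite{HS}, Section 6). It is functorial in $S$, and for a torus it is the identification used above, if signs are chosen accordingly. Functoriality for $T\subset S$ shows that $\iota_S(\lambda')$ restricts to $\lambda$ on $T$. Functoriality for the homomorphisms $m,p_1,p_2:S\times S\to S$, whose duals satisfy $m^\vee=p_1^\vee+p_2^\vee$, shows that $\iota_S(\lambda')$ is additive. Take for $\tilde\lambda$ its pull-back to $G$. QED

\section{Homogeneous spaces}

\subsection{The map to a torsor of an abelian variety}

Let $X$ be a right homogeneous space of a connected $k$-group $G$, with geometric stabilizer $\ov H$. Put $L=G\lin$. The quotient $P=X/L$ exists (\cite{BCS}, 3.1). It is a torsor of the quotient of $G\ab$ by the image of $\ov H$. The fibres of $f:X\to P$ are homogeneous spaces of $L$ with geometric stabilizer isomorphic to $\ov H\cap\ov L$.

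\begin{lem}\label{comp}
One can choose $X^c$ so that the action of $G$ and the map $f$ extend to it. Then $f:X^c\to P$ is smooth, and each fibre $X^c_t$ is a rationally connected compactification of $X_t$.
\end{lem}

{\it Proof\/} A homogeneous space is quasi-projective. A normal quasi-projective variety with an action of a smooth connected group embeds equivariantly in a projective one (\cite{Bri}, Thm.~2). Take the closure of the graph of $f$ in the product of this projective variety with $P$, and apply equivariant resolution of singularities.

A general fibre of $X^c\to P$ is smooth and contains the fibre of $X$ as a dense open set. As $G$ is transitive on $P$, this holds for all fibres. They are geometrically integral and geometrically unirational because $L$ is connected and linear. QED

\begin{lem}\label{zext}
There is a surjection $G'\to G$ of connected $k$-groups, with kernel a torus, such that $L'=(G')\lin$ satisfies $\Pic\ov L'=0$.
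\end{lem}

{\it Proof\/} This is the construction used in \cite{BCS}, proof of Prop.~3.1. Let $R$ be the radical of $L$. The quotient of $G/R$ by its centre is the adjoint group $L^{\rm ad}$ of $L/R$. Choose a $z$-extension $J\to L^{\rm ad}$. This means that $J$ is reductive with simply connected derived group, and that the kernel is a central torus.

Put $G'=G\times_{L^{\rm ad}}J$. Then $L'=L\times_{L^{\rm ad}}J$ maps onto $J$ with solvable kernel. So the derived group of the reductive quotient of $L'$ maps isogenously to the derived group of $J$. It is therefore simply connected, and $\Pic\ov L'=0$ (\cite{Sa}, Lemme 6.9). QED

\subsection{Extending Brauer classes from a fibre}

\begin{prop}\label{extend}
Assume $\ov H\subset\ov L$, and let $t\in P(k)$. Then $X^c\to P$ has trivial monodromy, and the restriction map $\Br X^c\to\Br X^c_t$ is surjective.
\end{prop}

{\it Proof\/} Replacing $G$ by the group $G'$ of Lemma \ref{zext} changes neither $P$ nor the hypothesis on $\ov H$. So we may assume $\Pic\ov L=0$.

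By hypothesis $P$ is a torsor of $G\ab$, so the map $G\to P$, $g\mapsto tg$, is an $L$-torsor. Put $Y=X^c_t$. The pull-back of $X^c\to P$ to $G$ is the product $Y\times G$. Since $L$ is connected, $\pi_1(\ov G)\to\pi_1(\ov P)$ is onto, and the monodromy is trivial. Moreover
$$\pi:Y\times G\to X^c,\qquad (y,g)\mapsto yg,$$
is a torsor for the action of $L$ given by $(y,g)\cdot l=(yl,l^{-1}g)$.

Let $\beta\in\Br Y$, and let $a:Y\times L\to Y$ be the action. As $Y$ is projective, $a^*\beta$ lies in $\Br(Y\times L^c)$. By Lemma \ref{rc} (ii) it equals $p_1^*\beta'+p_2^*\lambda$, with $\beta'\in\Br Y$ and $\lambda\in\Br L^c$, and we can arrange $\lambda(1)=0$. Restricting to $Y\times\{1\}$ gives $\beta'=\beta$. Writing pull-backs as evaluations, we have
\begin{equation}\label{inv}
\beta(yl)=\beta(y)+\lambda(l)\quad\text{in }\Br(Y\times L).
\end{equation}

Let $\tilde\lambda\in\Br G$ be given by Proposition \ref{group}, and put
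$$\gamma(y,g)=\beta(y)+\tilde\lambda(g)\in\Br(Y\times G).$$
By (\ref{inv}) and the additivity of $\tilde\lambda$, we have in $\Br(Y\times G\times L)$
$$\gamma(yl,l^{-1}g)=\beta(y)+\lambda(l)-\lambda(l)+\tilde\lambda(g)=\gamma(y,g).$$
For a torsor $Z\to W$ under a connected linear group $L$, with $W$ smooth, a class in $\Br Z$ comes from $\Br W$ as soon as its two pull-backs to $Z\times L$ agree (\cite{BD}, Thm.~2.8). So $\gamma=\pi^*\tilde\beta$ for some $\tilde\beta\in\Br X^c$. Restricting to $Y\times\{1\}$, we see that $\tilde\beta$ extends $\beta$. QED

\subsection{Number fields: main theorem}

We use the theorem of Manin and Wang \cite{Ma,W}: if $P$ is a torsor of an abelian variety with finite Tate--Shafarevich group, then every point of $P(k_\Omega)^{\Br}$ is approximable. Recall also that finiteness of $\Sha$ passes to quotient abelian varieties (\cite{BCS}, Lemma A.3).

The next two statements make no assumption on $\pi_0(\ov H)$.

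\begin{theo}\label{fib}
Assume that $\ov H\subset\ov L$ and that $\Sha(G\ab)$ is finite. Then $X(k_\Omega)^{\Br}$ is the closure of
$$\bigcup_{t\in P(k)}X_t(k_\Omega)^{\Br}.$$
\end{theo}

{\it Proof\/} The set $X(k_\Omega)^{\Br}$ is closed, and it contains the union by functoriality.

Let $(x_v)\in X(k_\Omega)^{\Br}$. Its image in $P(k_\Omega)$ is orthogonal to $\Br P$, hence approximable. In particular $P(k)\neq\emptyset$. By Proposition \ref{extend} and Lemma \ref{mono} (ii), there is a finite subgroup $B\subset\Br X^c$ which maps onto $\Br X^c_t/\Br_0X^c_t$ for \emph{every} $t\in P(k)$.

Let $\Sigma$ be a finite set of finite places at which we wish to approximate. After enlarging $\Sigma$, the following holds for all finite $v\notin\Sigma$:

(a) the classes in $B$ vanish on $X^c(k_v)$;

(b) the map $X(k_v)\to P(k_v)$ is onto.

\noindent For (a), spread $B$ out over a proper model of $X^c$. For (b), spread $f$ out to a smooth morphism with geometrically integral fibres over a proper model of $P$, and apply the Lang--Weil estimates and Hensel's lemma.

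Choose $t\in P(k)$ close to $f(x_v)$ for $v\in\Sigma$, and in the component of $f(x_v)$ for real $v$. For $v\in\Sigma$, the implicit function theorem gives $x'_v\in X_t(k_v)$ close to $x_v$. For archimedean $v$, the component of $x_v$ in $X(k_v)$ maps onto that of $f(x_v)$, since both are orbits of the neutral component of $G(k_v)$ (\cite{BCS}, Lemma A.2). So it contains a point $x'_v\in X_t(k_v)$. At the other places choose any $x'_v\in X_t(k_v)$, using (b).

Brauer classes are locally constant on local points. If $t$ is close enough, each class in $B$ thus takes the same value at $x_v$ and at $x'_v$ for all $v$. So $(x'_v)$ is orthogonal to $B$, and therefore to $\Br X^c_t$. QED

\begin{prop}\label{cover}
Assume that $\Sha(G\ab)$ is finite, and let $(x_v)\in X(k_\Omega)^\etBr$. There are a quotient $G_1$ of $G$ and a finite \'etale cover $X'\to X$ with the following properties:

{\rm (i)} $X'$ is a homogeneous space of $G_1$ whose geometric stabilizer $\ov H'$ lies in $\ov G_1\lin$;

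{\rm (ii)} $\pi_0(\ov H')$ is a subquotient of $\pi_0(\ov H)$;

{\rm (iii)} $(x_v)$ lifts to $X'(k_\Omega)^{\Br}$.
\end{prop}

{\it Proof\/} The intersection of $\ov H$ with the centre of $\ov G$ does not depend on the geometric point of $X$. So it is defined over $k$ and acts trivially on $X$. Let $G_1$ be the quotient of $G$ by this subgroup. The stabilizer in $G_1$ is a quotient of $\ov H$. It is linear, since it embeds in the quotient of $\ov G$ by its centre. We may thus assume that $G=G_1$ and that $\ov H$ is linear.

Then $\ov H^0\subset\ov L$, and the image of $\ov H$ in $\ov G\ab$ is finite. This image does not depend on the geometric point, so it comes from a $k$-subgroup $F\subset G\ab$, and $P$ is a torsor of $G\ab/F$. The image of $(x_v)$ is orthogonal to $\Br P$, so there is a point $t\in P(k)$. The map $G\ab\to P$, $g\mapsto tg$, is an $F$-torsor. Each of its twists is a torsor $P'$ of $G\ab$ with an equivariant map to $P$.

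By hypothesis there is a twist $P'$ such that $(x_v)$ lifts to an adelic point of $X^c\times_PP'$ orthogonal to the Brauer group. Put $X'=X\times_PP'$, with the diagonal action of $G$. The group $\ov H$ is transitive on the corresponding geometric fibre of $P'\to P$. So $X'$ is homogeneous, with stabilizer $\ov H'=\ov H\cap\ov L$, which contains $\ov H^0$. Finally $X^c\times_PP'$ is a smooth compactification of $X'$. QED

\medskip

We now recall what is known about the fibres.

\begin{theo}[Borovoi, Demeio]\label{linear}
Let $Z$ be a homogeneous space of a connected {\bf linear} $k$-group $L$, with geometric stabilizer $\ov H$. If $\pi_0(\ov H)$ is solvable, every point of $Z(k_\Omega)^{\Br}$ is approximable.
\end{theo}

For connected $\ov H$ this is \cite{B}, Cor.~2.5. For finite $\ov H$ and semisimple simply connected $L$ it is \cite{D2}, Thm.~1.1. The general case follows from solvable descent, in the way that Harpaz and Wittenberg \cite{HW2} treat supersolvable groups. We recall the deduction.

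Solvable descent (\cite{D2}, Section 3.1) is the following statement. Let $Z$ be a smooth rationally connected $k$-variety. Let $\ov W\to\ov Z$ be a connected finite \'etale Galois cover with solvable group, such that $\ov W$ is rationally connected and is Galois over $Z$. Then the images of the sets $W(k_\Omega)^{\Br}$, where $W\to Z$ runs over the $k$-forms of the cover, have dense union in $Z(k_\Omega)^{\Br}$.

Apply it to $\ov W=\ov H^0\backslash\ov L$. Up to isomorphism this is the only homogeneous finite cover of $\ov Z$ with connected stabilizers, so it is Galois over $Z$. As $L$ is connected, its action on $\ov Z$ has a unique lift to $\ov W$. This lift therefore descends to each $k$-form $W$, and Borovoi's theorem applies to $W$.

\begin{theo}\label{main}
Let $X$ be a homogeneous space of a connected, not necessarily linear, group $G$ over a number field $k$, with geometric stabilizer $\ov H$. Assume that $\pi_0(\ov H)$ is solvable and that $\Sha(G\ab)$ is finite.

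{\rm (i)} If $\ov H\subset\ov G\lin$, the closure of $X(k)$ in $X(k_\Omega)$ is $X(k_\Omega)^{\Br}$.

{\rm (ii)} In general, the closure of $X(k)$ in $X(k_\Omega)$ is $X(k_\Omega)^\etBr$.
\end{theo}

{\it Proof\/} In case (i), the fibres $X_t$ are homogeneous spaces of $G\lin$ with geometric stabilizer isomorphic to $\ov H$. So (i) follows from Theorems \ref{fib} and \ref{linear}.

For (ii), lift a point of $X(k_\Omega)^\etBr$ to $X'(k_\Omega)^{\Br}$ by Proposition \ref{cover}. The group $\pi_0(\ov H')$ is solvable and $\Sha(G_1\ab)$ is finite, so the lift is approximable by (i). Hence so is the given point. QED

\begin{cor}\label{cycle}
Assume that $\Sha(G\ab)$ is finite, and let $\ov H$ be arbitrary. If $X(k_\Omega)^\etBr\neq\emptyset$, then $X$ has a zero-cycle of degree $1$. If $\ov H\subset\ov G\lin$, it is enough that $X(k_\Omega)^{\Br}\neq\emptyset$.
\end{cor}

{\it Proof\/} Proposition \ref{cover} and Theorem \ref{fib} give a morphism $Z\to X$, where $Z$ is a homogeneous space of a connected linear group with $Z(k_\Omega)^{\Br}\neq\emptyset$. Such a space has a zero-cycle of degree $1$ by \cite{HW1}, Th\'eor\`eme A. QED

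\medskip

{\it Remark\/} Solvability enters only through Theorem \ref{linear}. Demarche and Lucchini Arteche \cite{DLA} reduced the conclusion of that theorem, for arbitrary stabilizers, to homogeneous spaces of $\SL_n$ with finite stabilizers. That special case would therefore imply Theorem \ref{main} for all $\ov H$.

\subsection{A construction}\label{constr}

Let $k$ be any field of characteristic zero. Let $Y$ be a torsor of a $k$-torus $T$. Let $\varphi:C'\to C$ be an isogeny of connected commutative $k$-groups, with kernel $F$ of order $m$. Write $Y^F$ for the variety of maps from $F$ to $Y$. The group $F$ acts on $Y^F$ and on $C'$ by translations. Put
$$V=F\backslash(Y^F\times C')=R_{C'/C}(Y\times C').$$
A rational point of $V$ over $t\in C(k)$ is a $k$-morphism $\varphi^{-1}(t)\to Y$.

\begin{lem}\label{hom}
Let $Q\to T$ be a surjection from a quasi-trivial torus, with kernel $S$. For some $n$ there is a homogeneous space $X$ of $\SL_n\times C'$, with geometric stabilizer $\ov S^m\rtimes\ov F$, and there are morphisms $X\leftarrow Z\to V$ whose fibre over any field-valued point is a non-empty open subset of an affine space or a copy of $\SL_n$.
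\end{lem}

{\it Proof\/} The group $N=Q^F\rtimes F$ acts on $Y^F$, transitively over $\ov k$. The stabilizer of a constant map is $\ov S^m\rtimes\ov F$. Choose an embedding $N\hookrightarrow\SL_n$. Together with $N\to F\subset C'$, it embeds $N$ in $G=\SL_n\times C'$. Put
$$X=N\backslash(Y^F\times G),\qquad Z=F\backslash(Y^F\times G).$$
These quotients exist by descent, as $Y^F$ is affine. Right multiplication makes $X$ a homogeneous space of $G$ with the stated stabilizer.

The map $Z\to V$ is an $\SL_n$-torsor. The variety $X'=Q^F\backslash(Y^F\times G)$ is an $F$-torsor over $X$, and $Z\to X$ is a torsor under the twist of $Q^F$ by $X'$. That twist is $R_{X'/X}(Q\times X')$, whose fibres are quasi-trivial tori. Over a field, torsors under $\SL_n$ and under quasi-trivial tori are trivial. QED

\medskip

In particular $X$ and $V$ are stably birational, and they have points over the same fields. If $k$ is a number field, then $X(k_\Omega)^{\Br}\neq\emptyset$ if and only if $V(k_\Omega)^{\Br}\neq\emptyset$. Indeed local points lift to $Z$, and $\Br X^c=\Br Z^c=\Br V^c$.

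\subsection{Number fields: an example}

\begin{prop}\label{noBM}
Let $k$ be a number field, and let $\varphi:E'\to E$ be an isogeny of elliptic curves of degree $m$. Assume that:

{\rm (i)} $\varphi(E'(k))=E(k)$;

{\rm (ii)} $Y$ has points in all completions of $k$, and $Y(k)=\emptyset$;

{\rm (iii)} $m$ annihilates $\Br Y^c/\Br_0Y^c$.

\noindent Then $V=R_{E'/E}(Y\times E')$ satisfies $V(k)=\emptyset$ and $V(k_\Omega)^{\Br}\neq\emptyset$.
\end{prop}

{\it Proof\/} For $t\in E(k)$ the scheme $\varphi^{-1}(t)$ has a rational point by (i), so it has no morphism to $Y$. Thus $V(k)=\emptyset$.

Take $V^c=F\backslash((Y^c)^F\times E')$. It is smooth and projective over $E$, with rationally connected fibres. The fibre over $0$ is $(Y^c)^F$. Let $\delta:Y^c\to(Y^c)^F\subset V^c$ be the diagonal. By Lemma \ref{rc} (ii), applied over $\ov k$ to the K\"unneth decomposition, $M((Y^c)^F)$ is the group of functions $F(\ov k)\to M(Y^c)$, and $\delta^*$ sends a function to the sum of its values. The monodromy acts by translations through $\pi_1(\ov E,0)\to F(\ov k)$, and this map is onto because $\ov E'$ is connected.

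Let $\beta\in\Br V^c$. By Lemma \ref{mono} (i), its restriction to $(Y^c)^F$ is represented by a constant function, with value some $b\in M(Y^c)^\Ga$. So $\delta^*\beta$ is represented by $mb$. By (iii) and Lemma \ref{rc} (i), it lies in $\Br_0Y^c$. The reciprocity law now shows that $\delta$ maps the non-empty set $Y(k_\Omega)$ into $V(k_\Omega)^{\Br}$. QED

\begin{theo}\label{example}
In each of the following cases there are an elliptic curve $E'$ over $k$ and a homogeneous space $X$ of $\SL_n\times E'$ with $X(k_\Omega)^{\Br}\neq\emptyset$ and $X(k)=\emptyset$:

{\rm (i)} $k=\Q$, and the geometric stabilizer is an extension of $\Z/2$ by a torus;

{\rm (ii)} $k$ is any number field, and the geometric stabilizer is finite and metabelian.
\end{theo}

{\it Proof\/} Let $K/k$ be a biquadratic extension all of whose decomposition groups are cyclic, and let $T$ be its norm one torus. It is classical that $\Sha^1(k,T)=\Z/2$, and that $\H^1(k,\Pic\ov{Y}{}^c)=\Z/2$ for every torsor $Y$ of $T$ (see \cite{CTS,Sa}). Let $Y$ represent the non-zero element of $\Sha^1(k,T)$. Then $Y$ satisfies condition (ii) of Proposition \ref{noBM}, and condition (iii) for every even $m$.

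(i) Take $K=\Q(\sqrt{13},\sqrt{17})$. For $Y$ one can take $N_{K/\Q}(\xi)=25$ (\cite{CF}, Exercise 5). Let $E$ be the curve $y^2=x^3+x$; it is classical that $E(\Q)=\{0,(0,0)\}$. Let $E'$ be the curve $y^2=x^3-4x$, and let
$$\varphi(x,y)=\Bigl(\frac{y^2}{4x^2},\ \frac{y(x^2+4)}{8x^2}\Bigr).$$
This is an isogeny $E'\to E$ of degree $2$. It sends $(2,0)$ to $(0,0)$, so it is onto on rational points. Choose a surjection $Q\to T$ from a quasi-trivial torus whose kernel $S$ is a torus. Proposition \ref{noBM} and Lemma \ref{hom} give $X$, with stabilizer $\ov S^2\rtimes\Z/2$.

(ii) We first find $K$. Let $k_1/k$ be any quadratic extension. By Chebotarev's theorem there is a principal prime ideal $(b)$, split in $k_1$, such that $b$ is a square at the archimedean places, at the places above $2$, and at those ramified in $k_1$. Every place ramified in $K=k_1(\sqrt b)$ then splits in $k_1$ or in $k(\sqrt b)$. So all decomposition groups of $K/k$ are cyclic.

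By a theorem of Mazur and Rubin (\cite{MR}, Thm.~1.1), there is an elliptic curve $E$ with $E(k)=0$. Take $E'=E$, and let $\varphi$ be multiplication by $2$. By Ono's lemma (\cite{Sa}, Lemme 1.7), there are $r\geq1$, quasi-trivial tori $Q$ and $Q_1$, and an isogeny $Q\to T^r\times Q_1$. The torsor $Y^r\times Q_1$ still satisfies conditions (ii) and (iii) of Proposition \ref{noBM}, by Lemma \ref{rc} (ii). Apply that proposition and Lemma \ref{hom} to it. Now $S$ is finite and commutative, and the stabilizer is $\ov S^4\rtimes(\Z/2)^2$. QED

\medskip

{\it Remarks\/} (1) The function field of $E'$ in (i) is $\Q(E)(\sqrt x)$. So $X$ is stably birational to the variety
$$y^2=x^3+x,\qquad N_{K/\Q}(\xi+\eta\sqrt x)=25.$$
Here $\xi$ and $\eta$ are variables in $K$, and the last equation stands for two equations over $\Q$.

(2) In these examples the image of $\ov H$ in $\ov G\ab$ is $\ov F\neq0$. Case (i) thus shows that Theorem \ref{main} (i) can fail when $\ov H\cap\ov G\lin$ is connected and has index $2$ in $\ov H$. The hypothesis on $\Sha$ holds there, by Rubin's theorem \cite{Ru}, since $E'$ has complex multiplication and analytic rank $0$.

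\subsection{$p$-adic fields: an example}\label{padic}

Recall that the elementary obstruction $ob(X)$ vanishes when $\ov k^*\hookrightarrow\ov k(X)^*$ has a Galois-equivariant retraction. Over a $p$-adic field this is equivalent to the injectivity of $\Br k\to\Br k(X)$, and for a homogeneous space with connected stabilizers it implies $X(k)\neq\emptyset$ (\cite{BCS}, Thms.~2.5 and 3.3). Our construction shows that here too the statement fails with two components.

\begin{prop}\label{local}
Let $k$ be a $p$-adic field. There is a homogeneous space $X$ of $\SL_n\times\G_m$, whose geometric stabilizer is an extension of $\Z/2$ by a torus, such that $ob(X)=0$ and $X(k)=\emptyset$. If $p$ is odd, every closed point of $X$ has even degree.
\end{prop}

{\it Proof\/} For each of the finitely many quadratic extensions $K/k$, choose a torsor $Y_K$ of order $2$ under a $K$-torus, for instance under the norm one torus of a quadratic extension of $K$. Then $Y=\prod_KR_{K/k}Y_K$ is a torsor of order $2$ under a $k$-torus $T$. It has no point over any extension of $k$ of degree at most $2$.

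Let $\varphi:\G_m\to\G_m$ be the squaring map. Define $V$ and $X$ as in Subsection \ref{constr}, with $S$ a torus. The fibres of $\varphi$ have degree $2$, so $V(k)=\emptyset$ and $X(k)=\emptyset$. Suppose that $p$ is odd and that $k'/k$ has odd degree. Every quadratic extension of $k'$ has the form $Kk'$, and $Y_K$ stays non-trivial over $Kk'$. So $X(k')=\emptyset$ as well.

It remains to prove that $\Br k\to\Br k(V)$ is injective. The generic fibre of $V\to\G_m$ is the torsor $R_{k(u)/k(u^2)}Y$. For a torsor of a torus $R$ over a field $\kappa$, the classes of $\Br\kappa$ which die in its function field are the cup-products of its class with the elements of $\H^1(\kappa,\hat R)$ (\cite{Sa}, Lemme 6.8). By Shapiro's lemma, the kernel of $\Br k(u^2)\to\Br k(V)$ thus consists of the classes
$${\rm cores}_{k(u)/k(u^2)}(\chi\cup[Y]),\qquad \chi\in\H^1(k(u),\hat T)=\H^1(k,\hat T).$$
As $\chi\cup[Y]$ comes from $\Br k$, its corestriction is $2\chi\cup[Y]=0$. So $\Br k(u^2)$, and with it $\Br k$, injects into $\Br k(V)$. QED

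\end{document}
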